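\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\calo}{\mathcal O}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheoremstyle{upright}{\bigskipamount}{\bigskipamount}
  {\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{upright}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{\rule{4pt}{4pt}}
\renewenvironment{proof}{\par\noindent{\bf Proof:}}{\qed\par\bigskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
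{\LARGE\bf A short proof of filtrability \\[3mm]
on diagonal Hopf manifolds}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract} \\
Let $M$ be a diagonal Hopf manifold of dimension at least 3.
By a theorem of Verbitsky, every coherent sheaf on $M$ has a
filtration with quotients of rank at most 1. The earlier proofs
extend sheaves across the origin of $\C^n$, by gauge theory or by
Siu's extension theorem, and then pass to a projective orbifold.
We give a proof which needs neither step. A Mayer--Vietoris argument
and Serre duality show that the dual of a coherent sheaf has
non-negative Euler characteristic. Restriction to one elliptic curve
then shows that every sheaf of positive rank has a non-zero map to a
flat line bundle.
\end{minipage}
}

{\small \tableofcontents}

\section{Introduction}

A {\bf diagonal Hopf manifold} is a compact complex manifold
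\[
M=(\C^n\backslash 0)/\langle A\rangle, \qquad
A=\operatorname{diag}(\alpha_1,\dots,\alpha_n), \qquad 0<|\alpha_i|<1.
\]
For $n\geq 2$ it is not K\"ahler, and for general $A$ it has no
non-constant meromorphic functions. On a projective manifold, a
coherent sheaf is split into pieces of rank 1 by twisting it with an
ample bundle until sections appear. There is no ample bundle on $M$,
and Hopf surfaces do carry bundles of rank 2 without subsheaves of
rank 1 (\cite{BL}, \cite{Mo}).

Verbitsky discovered that this cannot happen in higher dimension.
He treated scalar $A$ in \cite{V1}, and arbitrary diagonal $A$ in
\cite{V2}. The proof in \cite{V2} puts a Hermitian--Einstein
connection on a stable sheaf (\cite{LY}), studies its curvature by
means of Vaisman geometry, extends the sheaf to $\C^n$ by the
Bando--Siu theorem (\cite{BaS}), makes it equivariant under a torus,
and descends to a weighted projective space.

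Recently Ornea and Verbitsky (\cite{OV}) found a proof without gauge
theory, which also covers reflexive sheaves on normal subvarieties of
dimension $\geq 3$ in Hopf manifolds. They extend the sheaf across the
origin by Siu's theorem (\cite{Si}), prove an equivariant GAGA theorem,
and use an algebraic group action to descend to a projective quotient.
Both proofs depend on a hard extension theorem, at the step which
breaks down for surfaces.

Here we prove the main theorem of \cite{V2} without extending or
algebraizing the sheaf. We quote only textbook results on coherent
sheaves, all valid in every dimension (Section \ref{sec:general}).
We do not recover the structure theorems for equivariant sheaves which
\cite{V2} and \cite{OV} obtain along the way.

\begin{theorem}\label{thm:main}
(\cite[Theorem 1.1]{V2})
Let $M$ be a diagonal Hopf manifold of dimension
$n\geq 3$.\footnote{In \cite{V2} this assumption appears in the
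paragraph preceding the theorem. The conclusion is false for $n=2$, as
recalled above, and classical for $n=1$. The rank of a sheaf is its
rank at a general point of $M$.}
Every coherent sheaf $F$ on $M$ is {\bf filtrable}: there are coherent
subsheaves
\[ 0=F_0\subset F_1\subset\dots\subset F_m=F \]
such that $\rk F_i/F_{i-1}\leq 1$ for all $i$.
\end{theorem}

\begin{proof}
We use induction on $\rk F$, the case of rank 0 being trivial.
A non-zero map from $F$ to a line bundle has image of rank 1 and kernel
of rank $\rk F-1$, and this kernel is filtrable by induction.
Such a map is provided by the next theorem.
\end{proof}

\begin{theorem}\label{thm:map}
Let $M$ be a diagonal Hopf manifold of dimension $n\geq 3$, and $F$ a
coherent sheaf of positive rank on $M$. Then there is a non-zero map
$F\arrow L_\lambda$, where $L_\lambda$, $\lambda\in\C^*$, is one of the
flat line bundles of Definition \ref{def:L}.
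\end{theorem}

\begin{proof}
We need a non-zero section of $F^*\otimes L_\lambda$, where
$F^*=\sHom(F,\calo_M)$. By Corollary \ref{cor:chi}, $\chi(F^*)\geq 0$.
Now apply Proposition \ref{prop:section} to $F^*$.
\end{proof}

Here is an outline of the argument. Twisting by a high power of
$L_{\alpha_1}$ kills the cohomology of any coherent sheaf in degrees
$\geq 2$ (Proposition \ref{prop:vanishing}). By duality, the opposite
twist kills $H^1$ of $F^*$ when $n\geq 3$, and semicontinuity gives
$\chi(F^*)\geq 0$. If no twist of $F^*$ had a section, its high twists
would therefore have no cohomology at all. The same would then hold for
their restrictions to an elliptic curve $E\subset M$ on which
$L_{\alpha_1}$ is trivial. This is ruled out by the Riemann--Roch
formula on $E$ (Lemma \ref{lem:elliptic}).

Several of these steps have known sources. Proposition
\ref{prop:vanishing} is an instance of the Andreotti--Grauert vanishing
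theorem. We prove it by the disc bundle method of \cite{G2} and
\cite{AG}, which the coordinates on $M$ make very short.
The duality step is modelled on Serre's proof of the
Enriques--Severi--Zariski lemma (\cite{Se}). Vanishing for a generic
flat twist was proven for the bundles $\Omega^p$ in \cite{OVV}.
Closest to our last step is an argument of Moraru
(\cite[Proposition 3.1]{Mo}), who combined $\chi=0$ with restriction to
elliptic curves to show that topologically trivial bundles of rank $>1$
on a Hopf surface are not simple. She also noted
(\cite[Section 4]{Mo}) that for scalar $A$ and $n\geq 3$ the
filtrability of bundles can be seen from the spectral construction.

\section{Flat line bundles on diagonal Hopf manifolds}

\subsection{The bundles $L_\lambda$}

From now on $M$ is a diagonal Hopf manifold, $z_1,\dots,z_n$ are the
coordinates on $\C^n$, and $\alpha:=\alpha_1$. The dimension $n$ is
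arbitrary unless we say otherwise.

\begin{definition}\label{def:L}
For $\lambda\in\C^*$, the {\bf flat line bundle} $L_\lambda$ is the
quotient of $(\C^n\backslash 0)\times\C$ by
$(z,w)\mapsto(Az,\lambda w)$. The {\bf twists} of a coherent sheaf $G$
on $M$ are the sheaves $G(\lambda):=G\otimes L_\lambda$.
\end{definition}

Sections of $L_\lambda$ are functions satisfying $f(Az)=\lambda f(z)$.
In particular, $z_i$ is a section of $L_{\alpha_i}$. We have
$L_\lambda\otimes L_\mu=L_{\lambda\mu}$. Treating $\lambda$ as a
variable in the definition, we obtain a holomorphic line bundle
$\mathcal L$ on $M\times\C^*$ which restricts to $L_\lambda$ on
$M\times\{\lambda\}$.

\subsection{Restriction to an elliptic curve}

Let $E=\C^*/\langle\alpha\rangle\subset M$ be the elliptic curve
$z_2=\dots=z_n=0$. The section $z_1$ trivializes $L_\alpha|_E$.
The following lemma is well known (compare \cite{At}).

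\begin{lemma}\label{lem:elliptic}
Let $B$ be a non-zero coherent sheaf on $E$. Then
$H^*(E,B(\lambda))\neq 0$ for some $\lambda\in\C^*$.
\end{lemma}

\begin{proof}
We may assume that $H^*(E,B)=0$. Then $B$ has no torsion, so it is a
bundle of rank $r>0$, and $\deg B=0$ by Riemann--Roch. Fix $x\in E$.
The bundle $B\otimes\calo_E(x)$ has degree $r$, hence it has $r$
sections which are linearly independent over $\C$. Their exterior
product is a section of a line bundle of degree $r>0$, and must vanish
at some point $y$. A non-trivial linear combination of the $r$ sections
then vanishes at $y$, so $H^0(E,B\otimes\calo_E(x-y))\neq 0$.

It remains to identify $\calo_E(x-y)$. The function
\[
\theta(z)=\prod_{k\geq 0}(1-\alpha^kz)\prod_{k\geq 1}(1-\alpha^k/z)
\]
on $\C^*$ has simple zeros exactly at the powers of $\alpha$, and
$\theta(\alpha z)=-\theta(z)/z$. Lift $x$ and $y$ to $\C^*$. Then
$\theta(z/x)/\theta(z/y)$ is a meromorphic section of $L_{x/y}|_E$ with
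divisor $x-y$. Thus we can take $\lambda=x/y$.
\end{proof}

\section{Coherent sheaves on complex manifolds}
\label{sec:general}

This section lists the standard results used below.

\subsection{Stein coverings and finiteness}

Pseudoconvex open subsets of $\C^N$ are Stein, the intersection of two
Stein open subsets of a manifold is Stein, and coherent sheaves on a
Stein manifold have no higher cohomology (\cite{H}). By the
Mayer--Vietoris sequence, a coherent sheaf on a union of two Stein open
sets has no cohomology in degrees $\geq 2$.

We use the finiteness theorem of Cartan and Serre (\cite{CS}) in the
following form, and recall the usual proof.

\begin{lemma}\label{lem:CS}
Let $G$ be a coherent sheaf on a complex manifold $Y$, and $U\Subset Y$
a relatively compact open subset. If the restriction
$H^q(Y,G)\arrow H^q(U,G)$ is surjective, then $\dim H^q(U,G)<\infty$.
\end{lemma}

\begin{proof}
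Take a countable Stein covering $\mathfrak U=\{U_i\}$ of $Y$, finitely
many open sets $U_i'\Subset U_i$ covering $\overline U$, and a
countable Stein covering $\mathfrak V$ of $U$ refining $\{U'_i\}$.
The restriction map $r$ between the Fr\'echet spaces of cocycles
$Z^q(\mathfrak U,G)$ and $Z^q(\mathfrak V,G)$ is compact by Montel's
theorem. By assumption,
\[
r+\delta:\; Z^q(\mathfrak U,G)\oplus C^{q-1}(\mathfrak V,G)
\arrow Z^q(\mathfrak V,G)
\]
is surjective. A compact perturbation of a continuous surjection of
Fr\'echet spaces has finite-dimensional cokernel (\cite{Sch}).
Hence the cokernel $H^q(U,G)$ of $\delta$ is finite-dimensional.
\end{proof}

\subsection{Duality and semicontinuity}

Let $X$ be a compact complex manifold of dimension $n$, with canonical
bundle $K_X$. For a coherent sheaf $G$ on $X$, put
$\chi(G)=\sum(-1)^q\dim H^q(X,G)$.

\begin{theorem}\label{thm:duality}
(Serre duality) For any coherent sheaf $G$ on $X$, the space $H^q(X,G)$
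is dual to $\Ext^{n-q}(G,K_X)$.
\end{theorem}

\begin{proof} See \cite{Su} or \cite{RR}. \end{proof}

\begin{remark}\label{rem:ext}
For a coherent sheaf $Q$ on a complex manifold, the support of
$\sExt^j(Q,\calo)$ has codimension at least $j$, and is empty if $j$
exceeds the dimension. Indeed, the localization of a regular local ring
at a prime of height $<j$ has global dimension $<j$.
\end{remark}

\begin{theorem}\label{thm:semicont}
(Grauert's semicontinuity theorem) Let $S$ be a connected complex
manifold, and $\mathcal G$ a coherent sheaf on $X\times S$, flat over
$S$. Denote by $\mathcal G_s$ its restriction to $X\times\{s\}$.
Then $\chi(\mathcal G_s)$ does not depend on $s$, and each set
$\{s\in S \mid H^q(X,\mathcal G_s)\neq 0\}$ is a closed analytic subset
of $S$.
\end{theorem}

\begin{proof} See \cite{G1} or \cite[Chapter III]{BS}. \end{proof}

Theorem \ref{thm:semicont} applies to the twists $G(\lambda)$,
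$\lambda\in\C^*$, of any coherent sheaf $G$ on $M$. Indeed,
$\operatorname{pr}_M^*G\otimes\mathcal L$ is locally isomorphic to
$\operatorname{pr}_M^*G$, hence flat over $\C^*$.

\section{Vanishing theorems on diagonal Hopf manifolds}

\subsection{Cohomology in degrees $\geq 2$}

\begin{proposition}\label{prop:vanishing}
Let $G$ be a coherent sheaf on $M$. For all sufficiently large $m$, we
have $H^q(M,G(\alpha^m))=0$ for all $q\geq 2$.
\end{proposition}

\begin{proof}
Only finitely many degrees matter, so we fix $q\geq 2$.
Let $p:\;Y\arrow M$ be the total space of $L_{1/\alpha}$, that is, the
quotient of $(\C^n\backslash 0)\times\C$ by
$(z,w)\mapsto(Az,w/\alpha)$. Define $a_i>0$ by
$|\alpha_i|=|\alpha|^{a_i}$. The continuous plurisubharmonic functions
$\rho_i=|z_i|\,|w|^{a_i}$ descend to $Y$. Put
\[
Y_k=\{\rho_1<1,\ \dots,\ \rho_k<1\}\subset Y, \qquad
Y=Y_0\supset Y_1\supset\dots\supset Y_n.
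\]
The last set is the disc bundle $|w|\cdot\max_i|z_i|^{1/a_i}<1$, a
relatively compact neighbourhood of the zero section.

We first show that $H^q(Y_n,p^*G)$ is finite-dimensional.
Let $W_k=\{z_k\neq 0\}\subset Y$. For $c=1$ and $c=|\alpha_k|^{1/2}$,
the pseudoconvex open set
\[
\{(z,w)\in\C^{n+1} \ \mid\ c|\alpha_k|<|z_k|<c,\ \
\rho_1<1,\ \dots,\ \rho_k<1\}
\]
projects injectively to $Y$, and the union of the two images is
$Y_k\cap W_k$. So $Y_k\cap W_k$ is a union of two Stein open sets, and
$H^q(Y_k\cap W_k,p^*G)=0$.

Since $\rho_k=0$ outside $W_k$, we have
$Y_{k-1}=Y_k\cup(Y_{k-1}\cap W_k)$. The Mayer--Vietoris sequence with
coefficients in $p^*G$,
\[
H^q(Y_{k-1})\arrow H^q(Y_k)\oplus H^q(Y_{k-1}\cap W_k)
\arrow H^q(Y_k\cap W_k)=0,
\]
shows that $H^q(Y_{k-1})\arrow H^q(Y_k)$ is surjective for
$k=1,\dots,n$. Hence $H^q(Y)\arrow H^q(Y_n)$ is surjective, and
Lemma \ref{lem:CS} gives $\dim H^q(Y_n,p^*G)<\infty$.

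Now let $J$ be the ideal of the zero section $M\subset Y_n$.
The sheaf $p^*G/J^Np^*G$ is supported on $M$, and expansion in powers
of $w$ identifies it with $\bigoplus_{m=0}^{N-1}G(\alpha^m)\,w^m$.
Consider the maps
\[
\bigoplus_{m=0}^{N-1}H^q(M,G(\alpha^m))\arrow H^q(Y_n,p^*G)\arrow
\bigoplus_{m=0}^{N-1}H^q(M,G(\alpha^m)),
\]
where the first is $(s_m)\mapsto\sum w^mp^*s_m$, and the second is
reduction modulo $J^N$. Their composition is the identity. As $N$ is
arbitrary,
\[
\sum_{m\geq 0}\dim H^q(M,G(\alpha^m))\leq\dim H^q(Y_n,p^*G)<\infty.
\]
Therefore, all but finitely many terms of this sum vanish.
\end{proof}

\subsection{The Euler characteristic of a dual sheaf}

The assumption $n\geq 3$ enters only through the next proposition.

\begin{proposition}\label{prop:H1}
Let $n\geq 3$, and let $F$ be a coherent sheaf on $M$. Then
$H^1(M,F^*(\alpha^{-m}))=0$ for all sufficiently large $m$.
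\end{proposition}

\begin{proof}
By Theorem \ref{thm:duality}, this space is dual to
$\Ext^{n-1}(F^*(\alpha^{-m}),K_M)$. Put $T^j=\sExt^j(F^*,K_M)$.
By the local-to-global spectral sequence for $\Ext$, it suffices to
show that
\[
H^i(M,T^{n-1-i}(\alpha^m))=0, \qquad i=0,\dots,n-1.
\]
For $i\geq 2$ and $m$ large, this is Proposition \ref{prop:vanishing}.
For $i=0,1$, dualize a local presentation of $F$. This gives, locally,
an exact sequence of coherent sheaves
\[ 0\arrow F^*\arrow\calo^a\arrow\calo^b\arrow Q\arrow 0. \]
Hence $T^j$ is locally isomorphic to $\sExt^{j+2}(Q,\calo)$ for
$j\geq 1$. Since $n\geq 3$, this applies to $j=n-1$ and to $j=n-2$.
By Remark \ref{rem:ext}, $T^{n-1}=0$, which settles the case $i=0$,
and $T^{n-2}$ has finite support, which settles the case $i=1$.
\end{proof}

\begin{corollary}\label{cor:chi}
Let $n\geq 3$, and let $F$ be a coherent sheaf on $M$. Then
$\chi(F^*)\geq 0$.
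\end{corollary}

\begin{proof}
For each $q\geq 1$, the set of $\lambda$ with
$H^q(M,F^*(\lambda))\neq 0$ is analytic in $\C^*$
(Theorem \ref{thm:semicont}). By Propositions \ref{prop:vanishing} and
\ref{prop:H1} it is a proper subset, hence discrete. Choosing $\lambda$
outside all these sets, we get
$\chi(F^*)=\chi(F^*(\lambda))=\dim H^0(M,F^*(\lambda))\geq 0$.
\end{proof}

\section{Sections of twisted sheaves on Hopf manifolds}

The following proposition completes the proof of Theorem \ref{thm:map},
and with it the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:section}
Let $G$ be a coherent sheaf of positive rank on $M$, with
$\chi(G)\geq 0$. Then some twist of $G$ has a non-zero section.
\end{proposition}

\begin{proof}
Suppose that $H^0(M,G(\nu))=0$ for all $\nu\in\C^*$.
The support of $G$ is all of $M$, so $G_E:=G\otimes\calo_E$ is non-zero
by Nakayama's lemma. Using Lemma \ref{lem:elliptic}, fix $\lambda$ with
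$H^*(E,G_E(\lambda))\neq 0$.

The ideal of $E$ is generated by $z_2,\dots,z_n$. This gives an exact
sequence of coherent sheaves
\begin{equation}\label{eq:four}
0\arrow R\arrow P\xrightarrow{\ (z_2,\dots,z_n)\ }G\arrow G_E\arrow 0,
\qquad P=\bigoplus_{i=2}^nG(\alpha_i^{-1}),
\end{equation}
where $R$ is defined as the kernel. Put $\mu=\lambda\alpha^m$.
By Proposition \ref{prop:vanishing}, we can take $m$ so large that
$R(\mu)$, $P(\mu)$ and $G(\mu)$ have no cohomology in degrees $\geq 2$.

Let $G(\nu)$ be either $G(\mu)$ or one of the summands of $P(\mu)$.
It can have cohomology only in degree 1, and
\[ 0\leq\chi(G)=\chi(G(\nu))=-\dim H^1(M,G(\nu)). \]
Therefore, $P(\mu)$ and $G(\mu)$ have no cohomology in any degree.
Twisting \eqref{eq:four} by $L_\mu$ and splitting it into two short
exact sequences, we obtain
\[
H^q(E,G_E(\mu))\cong H^{q+2}(M,R(\mu))=0
\qquad\text{for all } q\geq 0.
\]
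However, $G_E(\mu)\cong G_E(\lambda)$, because $L_\alpha|_E$ is
trivial. This contradicts the choice of $\lambda$.
\end{proof}

\begin{remark}
Propositions \ref{prop:vanishing} and \ref{prop:section} also hold on
Hopf surfaces, but Corollary \ref{cor:chi} does not. For a bundle $G$
on a Hopf surface, Riemann--Roch gives $\chi(G)=-c_2(G)$, and the
non-filtrable bundles of \cite{Mo} have $c_2>0$.
\end{remark}

\end{document}
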